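# Verification of Golog Knowledge and Action Bases by a Single Guess-and-Check Compilation

Claude

*Autonomous unpublished manuscript*

## Abstract

Knowledge and Action Bases (KABs) describe processes that manipulate data in the presence of an ontology. Santoso's thesis extends them with Golog programs, inconsistency repair, contexts and alternation. Its main result is that verification of first-order μ-calculus properties over all these extensions is inter-reducible with verification over KABs, and is decidable for run-bounded systems. We give a short proof of the whole result. One translation, with five kinds of instructions, handles every extension: it guesses the next ABox and checks the guess with a first-order sentence. Its output has an empty TBox, which makes the converse reductions immediate. We also prove decidability directly, so the only imported facts are the first-order rewritability of DL-Lite and the approximation of fixpoints.

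## 1 Introduction

An information system stores data, runs processes that change them, and is understood through knowledge about its domain. KABs [2] combine these three aspects: actions update a DL-Lite knowledge base and import new values from external services. The resulting transition systems are infinite, and their verification is undecidable in general.

Santoso [1] enriches KABs along four lines:

- processes are written as Golog programs (GKABs);
- inconsistent updates are repaired, under one of three semantics;
- the TBox depends on a changing context (CSGKABs);
- properties quantify separately over the sources of non-determinism within a step (AGKABs).

The main theorem of [1] says that all these variants reduce to KABs and back, and hence to Data-Centric Dynamic Systems (DCDSs) [3]. The reductions preserve run-boundedness, under which verification is decidable.

### 1.1 Research Challenges

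The proof in [1] occupies six chapters. It uses a separate translation for each of eleven variants, further translations for the converse directions, and nine notions of bisimulation. Much of this work arises because each repair is *computed* by a dedicated program, which must be shown correct and terminating. The final step relies on the decidability theorem for DCDSs. We ask whether a single argument can do all of this.

### 1.2 Contributions

We prove the theorem at full strength (Theorem 7.1), from three observations.

1. **All variants take the same steps.** A step consists of four choices, and the variants differ only in which results they allow and in how a property quantifies over the choices.
2. **A repair can be guessed and then checked.** The check is first-order. Wrong guesses and endless guessing never reach the next state, so no termination argument is needed.
3. **The target needs no TBox.** With an empty TBox all repair semantics coincide, so the target already belongs to every variant.

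### 1.3 Organization

Sections 2 and 3 give the definitions. Section 4 presents the translation, Section 5 the remaining reductions, and Section 6 the finite abstraction. Section 7 assembles the theorem, and Section 8 discusses earlier work.

## 2 Preliminaries

We fix a countably infinite set $\Delta$ of constants. A finite set $\Delta_0\subset\Delta$ contains all constants mentioned by the system and the property. We may assume that it contains some constant $c_0$.

### 2.1 DL-Lite Knowledge Bases and Query Answering

An ABox $A$ is a finite set of facts over unary and binary predicates, and $\mathrm{adom}(A)$ is its set of constants. TBoxes are written in DL-Lite$_{\mathcal A}$. A *query* is a first-order formula whose atoms are unions of conjunctive queries (UCQs), each evaluated under the certain answer semantics. As in [4], queries are domain independent, with action parameters counted as constants. Over the empty TBox they are just domain independent first-order queries on the ABox.

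**Fact 2.1 (FO Rewritability [7, 8, 9]).** *Let $T$ be a TBox.*

*(a) From a query $Q$ one can compute a domain independent first-order query $\mathrm{rew}(Q,T)$, by replacing each UCQ with a UCQ. On every $T$-consistent ABox, read as a database, it has the answers that $Q$ has under $T$.*

*(b) One can compute a domain independent sentence $\mathrm{cons}_T$ that holds in exactly the $T$-consistent ABoxes. The empty ABox is consistent, and an ABox is consistent iff all its subsets with at most two facts are.*

### 2.2 KABs and DCDSs

An *action* $\alpha(\vec p)$ is a finite set of effects $Q\rightsquigarrow \mathbf{add}\ F,\ \mathbf{del}\ G$. The body $Q$ is a UCQ, possibly conjoined with a query on its free variables. The sets $F$ and $G$ consist of atoms over $\Delta_0$, the parameters, and the free variables of $Q$. Atoms of $F$ may also contain *service calls* $f(\vec t)$ on such terms, with $f$ from a fixed finite set.

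Services are deterministic, and a finite partial map $m$ records the results of past calls. Given $A$ and values $\sigma$ for the parameters, instantiate $F$ and $G$ in every effect with all answers of its body. An *evaluation* $\theta$ assigns constants to the calls that then appear, in agreement with $m$. This yields the sets $F^+$ and $F^-$ of facts to add and to delete, and the *updated ABox*
$$U=(A\setminus F^-)\cup F^+ .$$
Note that additions prevail over deletions.

A *KAB* consists of a TBox $T$, a $T$-consistent ABox $A_0$, and finitely many actions and rules $Q(\vec p)\mapsto\alpha(\vec p)$. Its initial state is $\langle A_0,\emptyset\rangle$. It moves from $\langle A,m\rangle$ to $\langle U,m\cup\theta\rangle$ by choosing a rule, an answer $\sigma$ of its query and an evaluation $\theta$, provided that $U$ is $T$-consistent. We call it *plain* if $T=\emptyset$.

A *DCDS* is like a plain KAB, with three differences. Its predicates have any arity, the next database is $F^+$ alone, and successors violating one of finitely many first-order constraints are discarded.

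A system is *run-bounded* if, for some $b$, the ABoxes or databases of each run contain fewer than $b$ constants in total.

### 2.3 History Preserving μ-Calculus

Properties are given by
$$\Phi::=Q\mid\neg\Phi\mid\Phi\vee\Phi\mid\exists x.\Phi\mid\langle-\rangle\Phi\mid Z\mid\mu Z.\Phi ,$$
where $Z$ denotes a set of states and occurs positively. The quantifier $\exists x$ ranges over the current active domain, and $x$ keeps its value in later states. We write $s\models\Phi v$ for truth in state $s$ under valuation $v$. *Verification* asks whether a closed formula holds in the initial state.

On any given system, $\mu Z.\Phi$ is equivalent to its approximant
$$\mu^\kappa Z.\Phi=\bigvee_{\lambda<\kappa}\Phi[Z/\mu^\lambda Z.\Phi]$$
for all large ordinals $\kappa$ [17], with bound variables renamed to avoid capture. To compare two systems, we may therefore replace fixpoints by approximants and use induction over queries, $\neg$, arbitrary $\bigvee$, $\exists$ and modalities. We call this *induction on unfolded formulas*.

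## 3 Golog-KABs and Their Extensions

### 3.1 Formalism

We describe the most general variant. A system $\mathcal G$ has:

- a finite set of *contexts* $C$, each with a TBox $T^C$;
- an initial context $C_0$ and a $T^{C_0}$-consistent ABox $A_0$;
- finitely many actions, and a program $\delta_0$ over them;
- finitely many *context rules* $(Q,u)$, where $Q$ is a Boolean query and $u$ maps contexts to contexts.

Queries may contain *context expressions*, which are nullary atoms with a computable truth value in each context. In [1], a context assigns values to dimensions and $u$ overwrites some of them, but we do not need this structure. We write $Q_C$ for $\mathrm{rew}(Q,T^C)$ with each context expression replaced by its truth value in $C$.

**Definition 3.1 (Programs and Their Moves).** Programs are built from invocations $a=\mathbf{pick}\ Q(\vec p).\alpha(\vec p)$ and Boolean queries $\varphi$, as in the first column below. The query $\mathrm{fin}(\delta)$ says that $\delta$ may terminate. A *move* $(g,a,\delta')\in\mathrm{mv}(\delta)$ says that, if $g$ holds, $\delta$ may execute $a$ and continue with $\delta'$. For a set $M$ of moves, $\varphi\cdot M$ conjoins $\varphi$ to each guard, and $M;\gamma$ appends $\gamma$ to each continuation.

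| $\delta$ | $\mathrm{fin}(\delta)$ | $\mathrm{mv}(\delta)$ |
|---|---|---|
| $\varepsilon$ | true | $\emptyset$ |
| $a$ | false | $\{(\text{true},a,\varepsilon)\}$ |
| $\delta_1\mid\delta_2$ | $\mathrm{fin}(\delta_1)\vee\mathrm{fin}(\delta_2)$ | $\mathrm{mv}(\delta_1)\cup\mathrm{mv}(\delta_2)$ |
| $\delta_1;\delta_2$ | $\mathrm{fin}(\delta_1)\wedge\mathrm{fin}(\delta_2)$ | $(\mathrm{mv}(\delta_1);\delta_2)\cup\mathrm{fin}(\delta_1)\cdot\mathrm{mv}(\delta_2)$ |
| **if** $\varphi$ **then** $\delta_1$ **else** $\delta_2$ | $(\varphi\wedge\mathrm{fin}(\delta_1))\vee(\neg\varphi\wedge\mathrm{fin}(\delta_2))$ | $\varphi\cdot\mathrm{mv}(\delta_1)\cup\neg\varphi\cdot\mathrm{mv}(\delta_2)$ |
| $w=$ **while** $\varphi$ **do** $\delta_1$ | $\neg\varphi\vee\mathrm{fin}(\delta_1)$ | $\varphi\cdot(\mathrm{mv}(\delta_1);w)$ |

The table records, clause by clause, the rules for final states and program execution in [1].

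**Definition 3.2 (Filters).** A *repair* of $U$ under $T$ is a maximal $T$-consistent subset of $U$. The four filters allow the following results of an update:

- **S** (standard): $U$ itself, if it is $T$-consistent;
- **B** (bold repair): any repair of $U$;
- **C** (certain repair): the intersection of all repairs of $U$;
- **E** (bold evolution): any repair of $U$ that contains $F^+$, that is, $F^+$ together with a maximal subset of $A\setminus F^-$ consistent with it.

Every allowed result is a $T$-consistent subset of $U$.

### 3.2 Execution Semantics

**Definition 3.3 (Step).** States have the form $s=\langle A,m,C,\delta\rangle$, starting from $\langle A_0,\emptyset,C_0,\delta_0\rangle$. A *step* from $s$ consists of four choices, with all queries evaluated over $A$ in context $C$:

1. a move $(g,\mathbf{pick}\ Q(\vec p).\alpha(\vec p),\delta')$ of $\delta$ whose guard holds, with an answer $\sigma$ of $Q$;
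2. an evaluation $\theta$ for $\alpha\sigma$, which yields $F^+$, $F^-$ and $U$;
3. a context rule $(Q',u)$ such that $Q'$ holds, which yields $C'=u(C)$;
4. an ABox $X$ that the filter allows under $T^{C'}$.

Its result is $\langle X,m\cup\theta,C',\delta'\rangle$.

For $q=q_1q_2q_3q_4\in\{\exists,\forall\}^4$, the modality $\langle q\rangle\Phi$ quantifies the $i$-th choice by $q_i$ and evaluates $\Phi$ in the result. Each quantifier ranges over those choices that, together with the earlier ones, can be completed to a step. The variants of [1] are then as follows.

- In a **CSGKAB**, a step is one transition, so $\langle-\rangle$ is $\langle\exists\exists\exists\exists\rangle$.
- A **GKAB** is a CSGKAB with one context and the context rule $(\text{true},\mathrm{id})$.
- In an **AGKAB**, each choice is a transition of its own, and intermediate states that lead to no result are omitted. Properties use diamonds and boxes only in groups of four, and these groups are exactly the modalities $\langle q\rangle$. Intermediate states repeat the current ABox, so they do not affect run-boundedness.

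It therefore suffices to treat Definition 3.3, with any of the four filters and all modalities $\langle q\rangle$.

## 4 From Golog-KABs to KABs

### 4.1 Programs Need Finite Control

Define a finite set $\mathrm{res}(\delta)$ of programs as follows:

- $\mathrm{res}(\varepsilon)=\emptyset$ and $\mathrm{res}(a)=\{\varepsilon\}$;
- for a choice or a conditional, it is $\mathrm{res}(\delta_1)\cup\mathrm{res}(\delta_2)$;
- $\mathrm{res}(\delta_1;\delta_2)=(\mathrm{res}(\delta_1);\delta_2)\cup\mathrm{res}(\delta_2)$;
- for a loop $w$ with body $\delta_1$, it is $\mathrm{res}(\delta_1);w$.

**Lemma 4.1.** *Every move of a program in $\{\delta\}\cup\mathrm{res}(\delta)$ continues with a program in $\mathrm{res}(\delta)$.*

*Proof.* We use induction on $\delta$ and ignore guards. The cases $\varepsilon$ and $a$ are immediate. The moves of a choice or a conditional are those of $\delta_1$ and $\delta_2$, so the induction hypothesis applies.

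For $\delta_1;\delta_2$, let $\gamma\in\{\delta_1\}\cup\mathrm{res}(\delta_1)$. A move of $\gamma;\delta_2$ either continues with $\gamma';\delta_2$, where $\gamma'\in\mathrm{res}(\delta_1)$, or is a move of $\delta_2$. Moves of $\delta_2$ and of the members of $\mathrm{res}(\delta_2)$ continue in $\mathrm{res}(\delta_2)$.

For a loop, the moves of $w$ continue in $\mathrm{res}(\delta_1);w$. A move of $\gamma;w$ with $\gamma\in\mathrm{res}(\delta_1)$ either continues with $\gamma';w$, where $\gamma'\in\mathrm{res}(\delta_1)$, or is a move of $w$. ∎

### 4.2 Filters Are First-Order

Give each predicate $P$ three fresh copies $P^a,P^d,P^g$, for *added*, *deleted* and *guessed* facts. We use the same superscripts to copy sets of atoms. In the database $A\cup(F^+)^a\cup(F^-)^d\cup X^g$, the $P$-facts of $U$ are defined by
$$U_P(\vec x)=P^a(\vec x)\vee\bigl(P(\vec x)\wedge\neg P^d(\vec x)\bigr).$$

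**Lemma 4.2.** *For each filter and TBox $T$, one can compute a domain independent sentence $\chi_T$ such that, whenever $X\subseteq U$, this database satisfies $\chi_T$ iff the filter allows $X$ under $T$.*

*Proof.* Write $\mathrm{cons}(Y)$ for "$Y$ is $T$-consistent". The filters allow $X$ under the following conditions.

- **S**: $X=U$ and $\mathrm{cons}(X)$.
- **B**: $\mathrm{cons}(X)$, and $\neg\mathrm{cons}(X\cup\{\beta\})$ for every $\beta\in U\setminus X$.
- **E**: the condition for B, and $F^+\subseteq X$.
- **C**: $X$ consists of those $\beta\in U$ such that $\mathrm{cons}(\{\beta\})$, and $\mathrm{cons}(\{\beta,\gamma\})$ for every $\gamma\in U$ with $\mathrm{cons}(\{\gamma\})$.

The conditions for B and E are correct because subsets of consistent sets are consistent. Consider C. An inconsistent fact lies in no repair, and if $\beta$ conflicts with a consistent $\gamma$, then a repair extending $\{\gamma\}$ omits $\beta$. Conversely, if a repair $Y$ omits $\beta$, then $Y\cup\{\beta\}$ is inconsistent. By Fact 2.1(b), either $\{\beta\}$ is inconsistent or $\beta$ conflicts with some $\gamma\in Y$.

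All four conditions are first-order. A quantifier over facts is a finite conjunction, over the predicates, of quantifiers over tuples. Each $\mathrm{cons}(Y)$ is $\mathrm{cons}_T$ with its atoms replaced by their definitions in $Y$. For instance, for $Y=X\cup\{P(\vec x)\}$ we replace $P(\vec y)$ by $P^g(\vec y)\vee\vec y=\vec x$, and every other predicate by its guessed copy. Finally, we restrict all quantifiers to the active domain. This preserves the meaning and ensures domain independence. ∎

### 4.3 Translating the System

**Definition 4.3 (The Plain KAB $\mathcal K$).** The *locations* are
$$(0,\delta,C),\qquad(1,\alpha,\delta,C),\qquad(2,\delta,C),\qquad(3,\delta,C),$$
for all $\delta\in\{\delta_0\}\cup\mathrm{res}(\delta_0)$, contexts $C$ and actions $\alpha$. We take a fresh unary predicate $\mathrm{At}_\ell$ for each location $\ell$, and $\mathrm{Par}_i$ for each parameter position $i$. The initial ABox is $A_0\cup\{\mathrm{At}_{(0,\delta_0,C_0)}(c_0)\}$.

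An instruction "$\ell\to\ell'$ when $Q(\vec p)$" stands for a rule with condition $\mathrm{At}_\ell(c_0)\wedge Q(\vec p)$ and an action of its own. That action deletes $\mathrm{At}_\ell(c_0)$, adds $\mathrm{At}_{\ell'}(c_0)$, and has the effects listed. The instructions are:

- **I1 (invoke).** For each move $(g,\mathbf{pick}\ Q(\vec p).\alpha(\vec p),\delta')$ of $\delta$: $(0,\delta,C)\to(1,\alpha,\delta',C)$ when $g_C\wedge Q_C(\vec p)$. It adds all $\mathrm{Par}_i(p_i)$.
- **I2 (call).** $(1,\alpha,\delta,C)\to(2,\delta,C)$ when $\bigwedge_i\mathrm{Par}_i(p_i)$. It deletes all $\mathrm{Par}_i(p_i)$. For each effect $Q\rightsquigarrow\mathbf{add}\ F,\mathbf{del}\ G$ of $\alpha$, it has the effect $Q_C\rightsquigarrow\mathbf{add}\ F^a\cup G^d$.
- **I3 (switch).** For each context rule $(Q,u)$: $(2,\delta,C)\to(3,\delta,u(C))$ when $Q_C$.
- **I4 (guess).** For each predicate $P$ of $\mathcal G$: $(3,\delta,C)\to(3,\delta,C)$ when $U_P(\vec p)$. It adds $P^g(\vec p)$.
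- **I5 (check).** $(3,\delta,C)\to(0,\delta,C)$ when $\chi_{T^C}$. For each $P$, it has the effect $P^g(\vec x)\rightsquigarrow\mathbf{add}\ P(\vec x)$, and the effects $R(\vec x)\rightsquigarrow\mathbf{del}\ R(\vec x)$ for $R\in\{P,P^a,P^d,P^g\}$.

By Lemma 4.1, the target of I1 is a location. A state of $\mathcal K$ is *stable* if its location begins with $0$. For a reachable state $s=\langle A,m,C,\delta\rangle$ of $\mathcal G$, put
$$\hat s=\langle A\cup\{\mathrm{At}_{(0,\delta,C)}(c_0)\},\ m\rangle .$$

**Lemma 4.4.** *The first three transitions from $\hat s$ make exactly the possible first three choices in $s$. After them, the stable states that can be reached next are exactly the $\hat t$ such that some fourth choice has result $t$.*

*Proof.* There is always exactly one $\mathrm{At}$-fact. It forces the order I1, I2, I3, any number of I4, and then I5.

Until I5, the facts over the original predicates are exactly $A$, which is $T^C$-consistent. By Fact 2.1(a) and domain independence, each $Q_C$ therefore has the answers that $Q$ has in $s$. So I1 makes the first choice and stores $\sigma$. The only answer to the condition of I2 is $\sigma$. Hence I2 issues exactly the calls of $\alpha\sigma$, makes the second choice, and stores $F^+$, $F^-$ and $m\cup\theta$. Then I3 makes the third choice.

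Repeating I4 can place any subset $X$ of $U$, and nothing else, in the guessed copies. By Lemma 4.2, I5 is enabled iff the filter allows $X$ in the new context. Since additions prevail, I5 leaves exactly $X$ and the new $\mathrm{At}$-fact. ∎

### 4.4 Translating the Property

Let $\mathrm{In}_C=\bigvee_\delta\mathrm{At}_{(0,\delta,C)}(c_0)$ and $\mathrm{Stable}=\bigvee_C\mathrm{In}_C$. Let $\mathrm{Live}(x)$ be the UCQ saying that $x$ occurs in a fact over an original predicate. With $Y$ fresh, the formula
$$\mathrm{Next}(\Psi)=\mu Y.\bigl((\mathrm{Stable}\wedge\Psi)\vee(\neg\mathrm{Stable}\wedge\langle-\rangle Y)\bigr)$$
says that some path reaches a stable state, and that $\Psi$ holds in the first such state on that path. Put
$$M_i^\exists\Psi=\langle-\rangle(\mathrm{Next}(\text{true})\wedge\Psi)\quad(i\le3),\qquad M_4^\exists\Psi=\mathrm{Next}(\Psi),\qquad M_i^\forall\Psi=\neg M_i^\exists\neg\Psi .$$
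The translation $\Phi^*$ commutes with $\neg$, $\vee$, $Z$ and $\mu Z$, and is otherwise given by
$$Q^*=\bigvee_C(\mathrm{In}_C\wedge Q_C),\qquad(\exists x.\Phi)^*=\exists x.(\mathrm{Live}(x)\wedge\Phi^*),\qquad(\langle q\rangle\Phi)^*=M_1^{q_1}M_2^{q_2}M_3^{q_3}M_4^{q_4}\Phi^* .$$

**Lemma 4.5.** *For every reachable state $s$, valuation $v$ and formula $\Phi$ without free predicate variables, $s\models\Phi v$ iff $\hat s\models\Phi^*v$.*

*Proof.* The translation commutes with substitution for predicate variables, so we may use induction on unfolded formulas. The case of a query is Fact 2.1(a), and $\neg$ and $\bigvee$ are immediate. In $\hat s$, $\mathrm{Live}$ holds exactly of $\mathrm{adom}(A)$, which settles $\exists x$.

For $\langle q\rangle$ we apply Lemma 4.4. After one, two or three transitions from $\hat s$, $\mathrm{Next}(\text{true})$ holds iff the choices made so far can be completed to a step. So $M_1,M_2,M_3$ have the same ranges as $q_1,q_2,q_3$. After three transitions, $M_4$ ranges over the states $\hat t$ such that $t$ is the result of a fourth choice. The induction hypothesis applies to these states. ∎

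**Lemma 4.6.** *$\mathcal G$ is run-bounded iff $\mathcal K$ is.*

*Proof.* By Lemma 4.4, the runs of $\mathcal G$ are exactly the sequences of stable states along the runs of $\mathcal K$. So a bound for $\mathcal K$ is a bound for $\mathcal G$.

Conversely, let $b$ be a bound for $\mathcal G$, and take a run of $\mathcal K$. The arguments of every service call lie in $\Delta_0$ or in the ABox of the latest stable state. So the run issues at most $n=\sum_f(b+|\Delta_0|)^{\mathrm{arity}(f)}$ distinct calls. Services are deterministic, and they are the only source of constants outside $\Delta_0$. Hence the run contains at most $|\Delta_0|+n$ constants, including those that a filter discards. ∎

## 5 Back to Golog-KABs, and On to DCDSs

**Lemma 5.1.** *Verification of KABs reduces to verification of GKABs, CSGKABs and AGKABs with filter S. For plain KABs, any filter may be used. Run-boundedness is unaffected.*

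*Proof.* Let the rules be $Q_i\mapsto\alpha_i$ for $1\le i\le n$. Take one context with the TBox of the KAB, the context rule $(\text{true},\mathrm{id})$, and the program
$$w=\mathbf{while}\ \text{true}\ \mathbf{do}\ (\mathbf{pick}\ Q_1.\alpha_1\mid\dots\mid\mathbf{pick}\ Q_n.\alpha_n),$$
or $\varepsilon$ if $n=0$. Both $w$ and $\varepsilon;w$ have one move for each rule, with a true guard and continuation $\varepsilon;w$. Under filter S, the steps are thus the transitions of the KAB, with a program attached that affects nothing. The same properties hold, reading $\langle-\rangle$ as $\langle\exists\exists\exists\exists\rangle$, and the runs have the same ABoxes. If the TBox is empty, every filter allows exactly $U$. ∎

**Lemma 5.2.** *From a plain KAB one can compute a DCDS with the same transition system.*

*Proof.* Keep the rules and the **add** parts of the effects. To each action add, for each predicate $P$, the effect $P(\vec y)\wedge\neg D_P(\vec y)\rightsquigarrow\mathbf{add}\ P(\vec y)$. Here $D_P(\vec y)$ is the disjunction of the formulas $\exists\vec x.(Q(\vec x)\wedge\vec y=\vec t)$, over the effects $Q\rightsquigarrow\mathbf{add}\ F,\mathbf{del}\ G$ of that action and the atoms $P(\vec t)\in G$. The new effects copy $A\setminus F^-$, so the next database is $U$. ∎

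The thesis treats one further model, whose reduction is already short. We include it for completeness, following the idea of [1].

A *Semantically-Enhanced Data-Aware Process* (SEDAP) is a DCDS together with a TBox $T$ and finitely many mapping assertions. The body of an assertion is a domain independent database query, and its head is a set of ontology atoms over terms $h(\vec x)$. For a database $I$, the instantiated heads form an ABox $\mathcal M(I)$ whose constants are ground terms. Successors with inconsistent $\mathcal M(I)$ are discarded, and properties are evaluated on $\langle T,\mathcal M(I)\rangle$. Run-boundedness refers to the databases.

**Lemma 5.3.** *Verification of SEDAPs reduces to verification of DCDSs with the same states and transitions.*

*Proof.* Rewrite the queries by Fact 2.1(a), and let their quantifiers range over $\mathrm{adom}(\mathcal M(I))$ and the constants they mention. Replace each $\exists x$, inside or outside queries, by a disjunction over the function symbols $h$ of quantifiers $\exists\vec y$. Substitute $h(\vec y)$ for $x$, and require that this term lie in the range of $x$. Here $\vec y$ ranges over $\mathrm{adom}(I)\cup\Delta_0$, which is expressible because $\Delta_0$ is finite.

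An ontology atom holds iff some assertion produces it. This is a disjunction of existentially quantified mapping bodies with equalities, and membership in $\mathrm{adom}(\mathcal M(I))$ is expressed likewise. Two terms are equal iff their symbols and arguments are. The property thus becomes one about the databases, with the same meaning. The same replacements turn $\mathrm{cons}_T$ into a constraint that discards exactly the inconsistent successors. ∎

## 6 Verification of Run-Bounded Systems

Fix a DCDS with transition system $\Upsilon$. For a state $s=\langle I,m\rangle$, let $H(s)$ consist of $\Delta_0$ and the values of $m$. By induction along a run:

- $H(s)$ contains every constant that occurs in $s$;
- $H$ never shrinks along a transition;
- every element of $H(s)\setminus\Delta_0$ occurs in some database of the run.

A permutation $\pi$ of $\Delta$ that fixes $\Delta_0$ pointwise commutes with query answering, and so maps transitions to transitions. Hence $s\models\Phi v$ iff $\pi s\models\Phi(\pi\circ v)$.

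Enumerate $\Delta$, beginning with $\Delta_0$. Call $s$ *canonical* if $H(s)$ is an initial segment of the enumeration. Let $\Theta$ be the part of $\Upsilon$ that is reachable from the initial state through canonical states.

**Lemma 6.1.** *$\Upsilon$ and $\Theta$ satisfy the same closed formulas.*

*Proof.* We show, by induction on unfolded formulas, that $\Phi v$ has the same truth value in both systems at every state $s$ of $\Theta$, provided that $v$ maps the free variables of $\Phi$ into $H(s)$. Queries, $\neg$ and $\bigvee$ are immediate. So is $\exists x$, because $\mathrm{adom}(I)\subseteq H(s)$.

For $\langle-\rangle\Phi$, a witness in $\Theta$ is a witness in $\Upsilon$, by the induction hypothesis and because $H$ never shrinks. Conversely, let $t$ be a successor of $s$ that satisfies $\Phi v$ in $\Upsilon$. Choose a permutation $\pi$ that fixes $H(s)$ pointwise and maps $H(t)$ onto an initial segment. Then $\pi$ fixes $s$ and the values of the free variables. So $\pi t$ is a canonical successor of $s$ that satisfies $\Phi v$ in $\Upsilon$. By the induction hypothesis, it does so in $\Theta$. ∎

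**Lemma 6.2.** *If the DCDS is run-bounded, then $\Theta$ is finite, and it can be computed without knowing the bound.*

*Proof.* The canonical successors of a state $s$ are computable. There are finitely many rules and answers, and for an action issuing $k$ calls only the first $|H(s)|+k$ constants need be tried as results. With bound $b$, every state satisfies $|H(s)|\le b+|\Delta_0|$. So the states of $\Theta$ use only the first $b+|\Delta_0|$ constants, and there are finitely many of them. Exhaustive search from the initial state therefore terminates. ∎

## 7 Putting It All Together

**Theorem 7.1.** *Consider the class of KABs, and the classes of GKABs, CSGKABs and AGKABs under each of the filters S, B, C and E.*

1. *Verification for any of these classes reduces to verification for any other, and to verification of DCDSs. Verification of SEDAPs also reduces to verification of DCDSs.*
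2. *In each reduction, the target system is run-bounded iff the source is.*
3. *For run-bounded systems of all these kinds, verification is decidable and reduces to finite-state model checking of the propositional μ-calculus.*

*Proof.* By Lemma 5.1, KABs reduce to GKABs with filter S. By Lemmas 4.5 and 4.6, every Golog variant reduces to plain KABs. A plain KAB is a KAB, and by Lemmas 5.1 and 5.2 it reduces to every Golog variant and to DCDSs. Together with Lemma 5.3, this proves items 1 and 2.

For item 3, reduce to a run-bounded DCDS and compute $\Theta$ by Lemma 6.2. By Lemma 6.1, it suffices to check the property on $\Theta$. Replace each $\exists x.\Phi$ by the disjunction, over the finitely many constants $d$ of $\Theta$, of "$d$ is in the active domain and $\Phi[x/d]$". Treating ground queries as propositions, we obtain a propositional μ-calculus formula. ∎

## 8 Conclusion

### 8.1 Summary

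One translation proves the theorem for all variants. It uses the filter only through Lemma 4.2, so it covers any first-order definable filter that returns consistent subsets of $U$. It changes the initial ABox by a single fact, and the other reductions do not change it. Hence no variant has a higher data complexity than KABs.

### 8.2 Discussion and Related Works

**Earlier proofs.** The theorem is Santoso's [1], and parts of it appeared in [4, 5, 6]. To our knowledge, all earlier proofs of the reductions treat the repair semantics one at a time. From [1] we take the control flags, the predicates that store parameters and pending updates, the use of a fixpoint to skip intermediate states, and the program of Lemma 5.1. The idea of neutralizing repairs by removing negative axioms is also there. Our contribution is to replace the repair programs by one guess-and-check loop, and to make one construction serve every variant in both directions.

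**A correction.** The bold-repair program of [1, Chapter 5] deletes conflicting facts until none remain, and this can delete too much. Take
$$T=\{N_1\sqsubseteq\neg N_2,\ N_2\sqsubseteq\neg N_3\},\qquad U=\{N_1(c),N_2(c),N_3(c)\}.$$
The program may delete $N_1(c)$ and then $N_2(c)$. The result $\{N_3(c)\}$ is not a repair, since $\{N_1(c),N_3(c)\}$ is consistent. The translations built on that program thus lack a maximality test. Lemma 4.2 supplies it, so the reducibility claims of [1] stand.

**Programs and repairs.** Lemma 4.1 is the familiar finiteness argument behind partial derivatives [13] and characteristic graphs [12]. See [14] for the compilation of ConGolog programs into action theories. The first-order description of the intersection of repairs goes back to [10], and first-order repair checking is studied in [11]. A different update semantics for DL-Lite is compiled into classical planning in [16].

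**Decidability.** Section 6 follows the idea of [3], which keeps representatives of the possible service results. We replace its bisimulation argument by a direct induction. The general theorem of [15] on generic state-bounded systems offers another route to decidability, once the program and the service call map are bounded as in Lemmas 4.1 and 4.6. That route needs a heavier abstraction, and it does not give the reductions, which hold for unbounded systems too.

## References

1. A. Santoso. *Verification of Data-aware Business Processes in the Presence of Ontologies.* PhD thesis, 2016. arXiv:1612.05456.
2. B. Bagheri Hariri, D. Calvanese, M. Montali, G. De Giacomo, R. De Masellis, P. Felli. Description logic Knowledge and Action Bases. *JAIR* 46:651–686, 2013.
3. B. Bagheri Hariri, D. Calvanese, G. De Giacomo, A. Deutsch, M. Montali. Verification of relational data-centric dynamic systems with external services. *PODS*, 2013. arXiv:1203.0024.
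4. D. Calvanese, M. Montali, A. Santoso. Verification of generalized inconsistency-aware knowledge and action bases. *IJCAI*, 2015. arXiv:1504.08108.
5. D. Calvanese, E. Kharlamov, M. Montali, A. Santoso, D. Zheleznyakov. Verification of inconsistency-aware knowledge and action bases. *IJCAI*, 2013. arXiv:1304.6442.
6. D. Calvanese, İ. İ. Ceylan, M. Montali, A. Santoso. Verification of context-sensitive knowledge and action bases. *JELIA*, 2014.
7. D. Calvanese, G. De Giacomo, D. Lembo, M. Lenzerini, R. Rosati. Tractable reasoning and efficient query answering in description logics: The DL-Lite family. *J. Automated Reasoning* 39(3):385–429, 2007.
8. D. Calvanese, G. De Giacomo, D. Lembo, M. Lenzerini, R. Rosati. EQL-Lite: Effective first-order query processing in description logics. *IJCAI*, 2007.
9. A. Poggi, D. Lembo, D. Calvanese, G. De Giacomo, M. Lenzerini, R. Rosati. Linking data to ontologies. *J. Data Semantics* X:133–173, 2008.
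10. D. Lembo, M. Lenzerini, R. Rosati, M. Ruzzi, D. F. Savo. Query rewriting for inconsistent DL-Lite ontologies. *RR*, 2011.
11. L. Marconi, R. Rosati. Consistent query answering for existential rules with closed predicates. arXiv:2401.05743, 2024.
12. J. Claßen, G. Lakemeyer. A logic for non-terminating Golog programs. *KR*, 2008.
13. V. Antimirov. Partial derivatives of regular expressions and finite automaton constructions. *Theoretical Computer Science* 155(2):291–319, 1996.
14. G. De Giacomo, Y. Lespérance, F. Patrizi, S. Sardiña. Verifying ConGolog programs on bounded situation calculus theories. *AAAI*, 2016.
15. D. Calvanese, G. De Giacomo, M. Montali, F. Patrizi. First-order μ-calculus over generic transition systems and applications to the situation calculus. *Information and Computation* 259:328–347, 2018.
16. S. Borgwardt, D. Nhu, G. Röger. Automated planning with ontologies under coherence update semantics. *KR*, 2025.
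17. J. Bradfield, C. Stirling. Modal mu-calculi. In *Handbook of Modal Logic*, 721–756. Elsevier, 2007.
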